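\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,mathrsfs}

\begin{document}

\title{Formation of closed timelike curves from weak gravitational waves in an asymptotically-flat vacuum spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a smooth, asymptotically-flat time-machine model which contains no matter at all. Its initial hypersurface has topology $\mathbb{R}^3$ and contains no trapped or anti-trapped surfaces. By moving this hypersurface to the past, the initial data can be made as close to flat data as desired, uniformly and with any number of derivatives. The Cauchy development is causally geodesically complete to the past, where it describes a pulse of gravitational waves arriving from past null infinity. The pulse focuses and produces an exact copy of the pseudo-Schwarzschild core of Ori's vacuum/dust model, with any prescribed parameters. The Cauchy horizon is therefore compactly constructed and contains an open set of closed null geodesics, with closed timelike curves immediately beyond it. This removes the dust from Ori's model, and answers in the affirmative his question of whether such a time machine can be created from weak-field initial data.
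\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

Can the Einstein equations, starting from unexceptional initial conditions, lead to a violation of chronology? The best-known spacetimes with closed timelike curves (CTCs) do not settle this question. Those of G\"odel \cite{godel}, Tipler \cite{tipler} and Gott \cite{gott} are not asymptotically flat, and the wormhole model \cite{mty} needs negative energy. Hawking \cite{hawking} showed that the weak energy condition forbids a compactly generated Cauchy horizon to the future of a noncompact initial hypersurface.

Ori \cite{ori05,ori07} proposed a different notion of a time machine of finite size. A time machine is \emph{compactly constructed} if closed null geodesics (CNGs) appear on the Cauchy horizon of a compact part of the initial hypersurface. In Ref.~\cite{ori07} he gave an example with smooth, asymptotically-flat data on $\mathbb{R}^3$. It consists of a toroidal vacuum core, a Schwarzschild exterior, and an envelope of dust between them.

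That model has two limitations which concern us here. First, the dust is essential to its construction, because it turns the Hamiltonian constraint into an inequality. Second, the core is placed in the initial data by hand. These data are strong, they already contain trapped surfaces, and their past evolution is unknown. Ori therefore asked (Ref.~\cite{ori07}, Sec.~VII, question 2) whether such a time machine can arise from weak-field data, for instance from incoming gravitational waves and dilute dust.

Later work has analyzed the geometry of the core \cite{dietz} and the notions of compactness involved \cite{krasnikov,minguzzi}. Recently Xavier \cite{xavier} proposed another vacuum core, but left its source and its matching to an asymptotically-flat exterior unspecified. To our knowledge, neither limitation has been removed. In a separate development, vacuum gravitational waves have been proved to form trapped surfaces \cite{christodoulou,liyu} and black holes \cite{limei}. Those results do not give CNGs.

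In this paper we remove both limitations, using gravitational waves alone. The main difficulty is that horizons of this type are expected to be destroyed by small perturbations, so the core must be produced exactly. We first find an explicit vacuum solution which is flat at early times and contains Ori's core at late times. This solution has a boost symmetry and is not asymptotically flat. However, only a bounded range of its incoming directions can influence the core. We cut the radiation off outside this range, and solve the vacuum equations from past null infinity without changing the causal past of the core.

Several ingredients are borrowed. The explicit solution belongs to the class of polarized boost-rotation symmetric, or Gowdy, metrics \cite{bicak,gowdy}, and Abel integrals like those used below are familiar from colliding plane waves \cite{hauser}. Yurtsever \cite{yurtsever} studied the Killing--Cauchy horizons created by special colliding waves, and used causality to carry results on plane waves over to waves of finite transverse size. The expansion at null infinity is that of Bondi and Sachs \cite{bondi,sachs}. Our energy estimate is a simple instance of the weighted estimates used in Refs.~\cite{dhr,hv,kk}, and we prove the version we need.

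The next subsection states the result, and Sec.~\ref{sec2} outlines the spacetime. Section~\ref{sec3} presents the explicit solution. Section~\ref{sec4} truncates its radiation, and Sec.~\ref{sec5} describes the resulting vacuum metric in the far past. Section~\ref{sec6} joins the pieces, and Sec.~\ref{sec7} discusses what remains open. The energy estimate is given in Appendix A.

\subsection{Properties of the model}
\label{sec1a}

We first recall the core of Ref.~\cite{ori07}. It has the pseudo-Schwarzschild vacuum metric
\begin{equation}
ds^2=-\frac{dR^2}{1-2\mu/R}+\Big(\frac{l}{2\pi}\Big)^2\Big(1-\frac{2\mu}{R}\Big)d\phi^2+R^2\,d\mathcal{H}^2 .
\label{core}
\end{equation}
Here $\phi$ has period $2\pi$, $d\mathcal{H}^2$ is the unit hyperbolic plane, and $R>2\mu$ decreases towards the future. Let $\vartheta$ be the hyperbolic distance from a chosen origin. If $R=\mu(1+\cosh\psi)$ with $\psi>0$, the first term in Eq.~(\ref{core}) is $-R^2d\psi^2$. Hence $|d\vartheta|\le|d\psi|$ along causal curves. The value $R=3\mu$ corresponds to $\psi=\vartheta_c\equiv\ln(2+\sqrt3)$. For $\vartheta_0>\vartheta_c$, Ori's solid torus and the interior of its future domain of dependence are
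\[
S_0=\{R=3\mu,\ \vartheta\le\vartheta_0\},\qquad
D=\{2\mu<R<3\mu,\ \vartheta<\vartheta_0-\vartheta_c+\psi\}.
\]

In terms of $\tilde v=-[\,l\phi/2\pi+R+2\mu\ln(R/2\mu-1)]$, which has period $l$, the metric is
\begin{equation}
ds^2=(1-2\mu/R)\,d\tilde v^2+2\,d\tilde v\,dR+R^2d\mathcal{H}^2 .
\label{edd}
\end{equation}
It is regular on the \emph{collar} $\mathcal{C}=\{\mu<R<3\mu,\ \vartheta<\vartheta_0-\vartheta_c\}$. The $\tilde v$-circles are CNGs on the null hypersurface $H=\mathcal{C}\cap\{R=2\mu\}$, and they are CTCs at $R<2\mu$.

In what follows $(t,x^i)$ are Cartesian coordinates on $\mathbb{R}^4$, $r=|x|$, $\eta$ is the Minkowski metric, and $\partial^\alpha$ denotes any Cartesian spacetime derivative of order $|\alpha|$.

\medskip
\noindent\textbf{Theorem.} \emph{For any $\mu>0$, $l>0$ and $\vartheta_0>\vartheta_c$ there is a smooth axisymmetric spacetime $(M,g)$, with vanishing Ricci tensor everywhere, which contains a region $M_-=\{t<-T_0\}\subset\mathbb{R}^4$ and has the following properties.}
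\begin{enumerate}
\item \emph{Each hypersurface $S_T=\{t=-T\}\cong\mathbb{R}^3$ with $T>T_0$ is a spacelike partial Cauchy surface, and $M$ contains its maximal Cauchy development.}

\item \emph{For a constant $v_0$ and $q\equiv t+r+v_0$, the metric in $M_-$ equals $\eta$ at $q\le1$, and}
\begin{equation}
|\partial^\alpha(g-\eta)|\le C_\alpha\,r^{-1}q^{-|\alpha|}\qquad(q\ge1,\ \text{all }\alpha).
\label{decay}
\end{equation}

\item \emph{$S_T$ contains no closed trapped or anti-trapped surface, even a marginal one.}

\item \emph{Every causal geodesic of the maximal Cauchy development is past complete. There is a smooth past null infinity $\mathbb{R}\times S^2$, on which the Bondi news has compact support.}

\item \emph{$D^+(S_T)$ contains an isometric copy of $S_0\cup D$, and $M$ contains the collar $\mathcal{C}$. There is a compact set $S'\subset S_T$ with $D\subset D^+(S')$ and $H\subset H^+(S')\cap H^+(S_T)$.}
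\end{enumerate}

On a fixed $S_T$ we have $q\sim r$ as $r\to\infty$. Equation (\ref{decay}) then gives the usual asymptotic flatness: the 3-metric is Euclidean up to $O(1/r)$, the extrinsic curvature is $O(1/r^2)$, and each derivative gains a power of $1/r$. Moreover, the data are exactly flat at $r\le T-v_0$. Their $C^k(\mathbb{R}^3)$ distance from flat data is therefore $O(1/T)$ for every $k$, while the core stays fixed. This is the sense in which the initial field is weak.

\section{An overview of the construction}
\label{sec2}

Three overlapping regions will be constructed:
\begin{enumerate}
\item The \emph{inner region} $P$ contains $D$ and its whole causal past. Its metric $g_*$ is given by quadratures.

\item The \emph{far past} $M_-$ contains the hypersurfaces $S_T$. Its metric is $g=g_0+h$. Here $g_0$ solves the vacuum equations to all orders at past null infinity, and $h$ removes the remaining error. On the overlap with $P$ we shall have $g_0=g_*$ and $h=0$.

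\item The \emph{collar} $\mathcal{C}$ contains the CNGs and CTCs, and overlaps $P$ in a part of $D$.
\end{enumerate}
The rest of $M$ is supplied by Cauchy evolution, and we shall not need to know it.

A constant rescaling of the metric and of the coordinates multiplies $l$ and $\mu$ by the same factor. It is therefore enough to treat $l=2\pi$ and arbitrary $\mu>0$. The constant $T_0$ will be increased finitely many times.

\section{The inner metric}
\label{sec3}

\subsection{Field equations}

Let $(\rho,\phi,z)$ be cylindrical coordinates. In the wedge $t<-|z|$ put
\[
t=-\tau\cosh\chi,\qquad z=\tau\sinh\chi,\qquad a=\rho-\tau,\qquad b=\rho+\tau ,
\]
where $\tau>0$ decreases towards the future. We take
\begin{equation}
g_*=e^{2\gamma}(d\rho^2-d\tau^2)+\rho^2e^{2w}d\phi^2+\tau^2e^{-2w}d\chi^2 ,
\label{gstar}
\end{equation}
with $w$ and $\gamma$ functions of $\rho,\tau$. For $w=\gamma=0$ this is $\eta$. Note that $d\rho^2-d\tau^2=da\,db$. Along a past-directed causal curve, $a$ cannot increase and $b$ cannot decrease.

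The $\phi\phi$ and $\chi\chi$ vacuum equations both reduce to
\begin{equation}
w_{,\rho\rho}+w_{,\rho}/\rho=w_{,\tau\tau}+w_{,\tau}/\tau ,
\label{wave}
\end{equation}
and the $aa$ and $bb$ equations are
\begin{equation}
a\,\gamma_{,a}=-2\rho\tau\,w_{,a}^2-b\,w_{,a},\qquad
b\,\gamma_{,b}=2\rho\tau\,w_{,b}^2-a\,w_{,b}.
\label{gamma}
\end{equation}
Equation (\ref{wave}) may be written $4\rho\tau w_{,ab}=aw_{,b}-bw_{,a}$, and it implies the integrability condition of Eqs.~(\ref{gamma}). The $ab$ equation follows from the Bianchi identity, because $d(\rho\tau)\ne0$.

\subsection{The wave profile}

We take $w=w_F+w_G$, where
\begin{equation}
w_F=\int_0^{a^2}\frac{F(s)\,ds}{\sqrt{(a^2-s)(b^2-s)}}\quad(a>0),\qquad w_F=0\quad(a\le0),
\label{wF}
\end{equation}
\begin{equation}
w_G=\frac1\pi\int_0^\pi G(\rho^2+\tau^2+2\rho\tau\cos y)\,dy
=\frac1\pi\int_{a^2}^{b^2}\frac{G(s)\,ds}{\sqrt{(s-a^2)(b^2-s)}} .
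\label{wG}
\end{equation}
Both terms solve Eq.~(\ref{wave}). Indeed, in the variables $A=a^2$, $B=b^2$ this equation reads $2(B-A)w_{,AB}+w_{,A}-w_{,B}=0$, and the kernel $(A-s)_+^{-1/2}(B-s)^{-1/2}$ satisfies it as a distribution. The function $w_G$ is the mean of a radial function on the Euclidean plane over a circle of radius $\tau$ centered at distance $\rho$ from the origin. For it, Eq.~(\ref{wave}) is Darboux's equation for circular means.

Set $a_1=e^{-\vartheta_0}$ and $b_1=e^{\vartheta_0}$. Choose positive constants $a_0,s_1,a_2$ with $a_0^2<s_1<a_1^2$ and $a_2>b_1$. Let $F$ be smooth, with
\[
F=0\quad(s\le a_0^2),\qquad F=-1\quad(s\ge s_1).
\]
Let $G$ be smooth on $[0,\infty)$, with
\begin{equation}
G(s)=\begin{cases}
\nu & (s\le a_0^2/4),\\[2pt]
\displaystyle-\frac12\ln s-\int_0^{s_1}\frac{1+F(s')}{s-s'}\,ds' & (a_1^2\le s\le b_1^2),\\[6pt]
0 & (s\ge a_2^2).
\end{cases}
\label{G}
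\end{equation}
The real parameter $\nu$ will be fixed below. We take $G$ to be independent of $\nu$ at $s\ge a_0^2/2$.

\subsection{Regularity}

The function $w_G$ is smooth, even in $\rho$, and even in $a$ at fixed $b$. The substitution $s=a^2-y$ shows that $w_F$ is smooth at $\tau>0$, and it vanishes at $a\le a_0$. Hence $w_{,a}/a$ is smooth across $a=0$, and Eqs.~(\ref{gamma}) determine a smooth function $\gamma$ up to a constant. Since $w=0$ at $a\le-a_2$, we can normalize $\gamma$ so that
\begin{equation}
g_*=\eta\qquad(a\le-a_2).
\label{flat}
\end{equation}

It remains to check the axis $\rho=0$. Near it, the one-form $d\gamma$ defined by Eqs.~(\ref{gamma}) is invariant under $(a,b)\to(-b,-a)$, so $\gamma$ is even in $\rho$. On the axis $a=-b$, and Eqs.~(\ref{gamma}) give $d\gamma=dw$. By Eq.~(\ref{flat}), $\gamma=w$ along the whole axis. Therefore
\[
e^{2\gamma}d\rho^2+\rho^2e^{2w}d\phi^2=e^{2w}(d\rho^2+\rho^2d\phi^2)+\frac{e^{2\gamma}-e^{2w}}{\rho^2}(\rho\,d\rho)^2
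\]
is smooth. Thus $g_*$ is a smooth vacuum metric on the entire wedge.

\subsection{Formation of the core}

Consider the region $\Delta=\{a_1<a<b<b_1\}$. Writing $F=-1+(1+F)$ in Eq.~(\ref{wF}), we find there
\[
w_F=\ln\frac\tau\rho+\int_0^{s_1}\frac{[1+F(s')]\,ds'}{\sqrt{(a^2-s')(b^2-s')}} .
\]
In $\Delta$, the mean (\ref{wG}) involves only the middle line of Eq.~(\ref{G}). The mean of $1/(s-s')$ is $[(a^2-s')(b^2-s')]^{-1/2}$. The mean of $\ln s$ is $2\ln\rho$, since $\rho>\tau$. The integrals over $s'$ therefore cancel, and
\begin{equation}
w=\ln(\tau/\rho^2)\qquad\text{in }\Delta .
\end{equation}
Equations (\ref{gamma}) become $a\gamma_{,a}=-\frac12-\tau/\rho$ and $b\gamma_{,b}=-\frac12+\tau/\rho$. Their solution is
\begin{equation}
e^{2\gamma}=16\mu^2\rho^4/(ab)^3
\label{mu}
\end{equation}
for some constant $\mu>0$. Now define
\[
\psi=\ln(b/a),\qquad Y=\ln(ab),\qquad R=\mu(1+\cosh\psi)=\frac{2\mu\rho^2}{ab}.
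\]
Then $1-2\mu/R=\tau^2/\rho^2$ and $dY^2-d\psi^2=4\,da\,db/(ab)$, so that in $\Delta$
\[
g_*=-R^2d\psi^2+\Big(1-\frac{2\mu}{R}\Big)d\phi^2+R^2\Big[dY^2+e^{2Y}\frac{d\chi^2}{4\mu^2}\Big].
\]
The bracket is the unit hyperbolic plane. This is exactly the metric (\ref{core}) with $l=2\pi$. The circles which were the ordinary rotation orbits in the flat region (\ref{flat}) are the ones that become null at $R=2\mu$.

Take $Y=\chi=0$ as the origin of the hyperbolic plane. On $S_0\cup D$ we have $|Y|\le\vartheta\le\vartheta_0$ and $0<\psi\le\vartheta_c<\vartheta_0$. Since $a^2=e^{Y-\psi}$ and $b^2=e^{Y+\psi}$, the whole of $S_0\cup D$ lies in $\Delta$.

We must still show that the constant $\mu$ in Eq.~(\ref{mu}) can be prescribed. At $b<a_0/2$ we have $w=\nu$, so $\gamma$ is constant there, and the axis condition gives $\gamma=\nu$. On the segment $\tau=0$, $0<\rho<a_0$, both $w=w_G$ and $\gamma$ are smooth. There $a=b$, and Eqs.~(\ref{gamma}) give $d(\gamma+w)=0$. Hence $\gamma+w=2\nu$ on this segment. In the connected region $a>a_0/\sqrt2$, which meets the segment and contains $\Delta$, neither $w$ nor $d\gamma$ depends on $\nu$. It follows that $\gamma-2\nu$ is independent of $\nu$ there. Thus $\mu$ is a fixed positive multiple of $e^{2\nu}$, and we choose $\nu$ to give the required value.

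\subsection{The causal past of the core}
\label{sec3e}

Choose a compact axisymmetric set $\mathcal{K}$ in the wedge with $S_0\subset I^-(\mathcal{K})$, and define
\[
P=I^-(\mathcal{K})\cup D .
\]
A past-directed causal curve from $D$ remains in $D$ until it reaches $S_0$. Thus $P$ is a \emph{past set}, by which we shall mean an open set containing its own causal past. We claim that there are positive constants $a_3,X$ such that
\begin{equation}
P\subset\{a<-a_2\}\cup\{a\le a_3,\ |\chi|\le X\}.
\label{band}
\end{equation}

We first need the behavior at large $b$. With $x=1/b$, and $F$ extended by zero to negative arguments,
\[
w_F=x\int_0^\infty\frac{F(a^2-y)\,dy}{\sqrt{y\,[1-x^2(a^2-y)]}}\quad(a>0),\qquad
w_G=\frac x\pi\int_0^\infty\frac{G(a^2+y)\,dy}{\sqrt{y\,[1-x^2(a^2+y)]}} .
\]
For bounded $a$ these integrals extend over a bounded range of $y$. So $w/x$ is smooth in $(a,x)$ up to $x=0$, and it is even in $a$ near $a=0$. Equations (\ref{gamma}) then show that $\gamma$ is smooth up to $x=0$ as well.

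In $J^-(\mathcal{K})$ we have $\tau\ge\tau_0$ and $a\le a_3$ for some positive $\tau_0,a_3$. On the strip $\tau\ge\tau_0$, $-a_2\le a\le a_3$, the functions $w$, $\gamma$ and $b/\tau$ are bounded. A causal curve in this strip therefore satisfies $|d\chi|\le C\,b^{-1}|da\,db|^{1/2}$. Since $a$ and $b$ are monotonic, the Cauchy--Schwarz inequality gives
\begin{equation}
\int|d\chi|\le C\Big(\int_{-a_2}^{a_3}da\Big)^{1/2}\Big(\int_{\tau_0}^\infty\frac{db}{b^2}\Big)^{1/2}<\infty .
\label{CS}
\end{equation}
A past-directed curve which enters $a<-a_2$ stays there. Also $a$ and $\chi$ are bounded on $D$. After enlarging $a_3$ if necessary, this proves Eq.~(\ref{band}).

The same estimate bounds $\chi$ on $J^-(\mathcal{K})\cap\{b\le b'\}$ for any $b'$, so this set is relatively compact in the wedge. Since $\tau$ is a time function, $b\to\infty$ along every past-inextendible causal curve in $P$.

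\subsection{Bondi coordinates}
\label{sec3f}

With $\Omega=2x/\cosh\chi$, the metric
\[
\hat g=\Omega^2g_*=\frac{-4e^{2\gamma}da\,dx+(1+ax)^2e^{2w}d\phi^2+(1-ax)^2e^{-2w}d\chi^2}{\cosh^2\chi}
\]
is smooth and nondegenerate at $x=0$. This boundary is past null infinity, $\mathscr{I}^-$, with two generators missing. On it we define
\begin{equation}
\cos\theta=\tanh\chi,\qquad v=f(a)\sin\theta ,
\label{scri}
\end{equation}
where $f'(a)=e^{2\gamma}|_{x=0}$ and $f(a)=a$ for $a\le-a_2$. Since $w=0$ at $x=0$, the metric induced on $\mathscr{I}^-$ is $d\theta^2+\sin^2\theta\,d\phi^2$. Our choice of $f$ gives $\hat g^{-1}(dv,d\Omega)=-1$ there.

We extend these coordinates in the standard way \cite{tw}. The functions $v$ and $\omega^A=(\theta,\phi)$ are held constant along the null geodesics which are orthogonal to the cuts $v=\mathrm{const}$ and transverse to $\mathscr{I}^-$. The function $r$ is defined by $\det g_{*AB}=r^4\sin^2\theta$. Then $\Omega r$ is smooth and equals $1$ on $\mathscr{I}^-$. So $(v,1/r,\omega^A)$ are smooth coordinates near any compact part of $\mathscr{I}^-$, and the metric has the Bondi--Sachs form
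\begin{equation}
ds^2=-\frac Vr e^{2\beta}dv^2+2e^{2\beta}dv\,dr+r^2H_{AB}(d\omega^A-U^Adv)(d\omega^B-U^Bdv).
\label{BS}
\end{equation}
Here $\det H_{AB}=\det\mathring H_{AB}$, where $\mathring H_{AB}$ is the round metric. By the two properties noted after Eq.~(\ref{scri}), the quantities
\begin{equation}
\beta,\qquad U^A,\qquad V/r^3,\qquad H_{AB}-\mathring H_{AB}
\label{bc}
\end{equation}
are smooth in $1/r$ and vanish at $1/r=0$.

From now on we set $t=v-r$, and regard $(t,r,\theta,\phi)$ as polar coordinates on $\mathbb{R}^4$. In the flat past set $\{a<-a_2\}$ these are the original Minkowski coordinates. For large $b_*$ they therefore embed
\[
\mathcal{U}=\{a<-a_2\}\cup\{a<a_3+5,\ |\chi|<X+5,\ b>b_*\}
\]
in $\mathbb{R}^4$. We identify $\mathcal{U}$ with its image. Note that $t\to-\infty$ uniformly as $b\to\infty$ in $\mathcal{U}$.

The flat region is $t<-[z^2+(\rho+a_2)^2]^{1/2}$. This square root lies between $r+a_2\sin\theta$ and $r+a_2$, so
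\begin{equation}
\{v<-a_2\}\subset\{a<-a_2\}\subset\{v<-a_2\sin\theta\}.
\label{incl}
\end{equation}

\section{Truncating the incoming wave}
\label{sec4}

We set
\[
v_0=a_2+1,\qquad q=v+v_0,\qquad\sigma=q/r .
\]
If $T_0\ge2v_0$, then in the region $t\le-T_0$, $q\ge1$ we have $r\ge|t|/2$ and $1/r\le\sigma\le1$. For the Cartesian components of a tensor $u$ we write
\[
|u|_k=\sum_{|\alpha|\le k}q^{|\alpha|}|\partial^\alpha u| .
\]

\subsection{The formal solution}

We use the classical solution of the vacuum equations as a formal series in $1/r$ \cite{bondi,sachs}; see Sec.~3 of Ref.~\cite{mw} and Sec.~II of Ref.~\cite{gn}. Consider series of the form (\ref{BS}) for which the quantities (\ref{bc}) vanish at $1/r=0$, and which are Minkowskian at early $v$. The \emph{basic variables} are
\begin{itemize}
\item the shear $c_{AB}$, which is the coefficient of $1/r$ in $H_{AB}$ and is trace-free;
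\item the mass aspect $m$ and the angular momentum aspect $N_A$;
\item the trace-free parts $e^{(n)}_{AB}$ of the coefficients of $r^{-n}$ in $H_{AB}$, for $n\ge3$.
\end{itemize}
(The trace-free part at $n=2$ is independent of $v$, and hence vanishes.) The vacuum equations hold to all orders precisely when two conditions are met:
\begin{description}
\item[(i)] $\beta,U^A=O(r^{-2})$ and $V=r-2m+O(1/r)$, and all coefficients are given by certain universal polynomials in the basic variables and their angular derivatives.

\item[(ii)] Each member of the list $m,N_A,e^{(3)},e^{(4)},\dots$ has a $v$-derivative given by a universal polynomial in $c_{AB}$, $\partial_vc_{AB}$, the preceding members, and their angular derivatives.
\end{description}
Thus every smooth shear which vanishes at early $v$ determines a unique formal solution, by successive integrations in $v$. Its coefficients at $(v,\omega)$ depend only on the shear near the half-line $(-\infty,v]\times\{\omega\}$.

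Using Eq.~(\ref{scri}), regard $B_j=\{a\le a_3+j,\ |\chi|\le X+j\}$ as a subset of $\mathbb{R}\times S^2$. Let $c^*_{AB}$ be the shear of $g_*$. We choose
\begin{equation}
c_{AB}=\zeta\,c^*_{AB},
\label{cut}
\end{equation}
where $\zeta(v,\theta)$ is smooth, equals $1$ on $B_3$, and is supported in $B_4$. Since $c^*_{AB}=0$ at $a\le-a_2$, this is a smooth shear of compact support on the full $\mathbb{R}\times S^2$. Let it vanish for $v\ge v_1$. We write the Cartesian components of its formal solution as
\begin{equation}
\eta+\sum_{n\ge1}g^{(n)}(v,\omega)\,r^{-n}.
\label{series}
\end{equation}
All the $g^{(n)}$ vanish at $v\le-a_2\sin\theta$. On $B_2$ the series is the Taylor series of $g_*$.

For $v\ge v_1$, the coefficient $g^{(n)}$ is a polynomial in $v$ of degree at most $n-1$ (cf.~Ref.~\cite{gn}). To see this, give $c_{AB},m,N_A,e^{(n)}$ the weights $1,1,2,n$. By the scale invariance of the vacuum equations, $g^{(n)}$ has weight $n$, and the evolution equation of a variable of weight $n$ has a right-hand side of weight $n-1$. There are no constant terms, because $\eta$ is a solution. For $v\ge v_1$ the news $\partial_vc_{AB}$ vanishes, so $m$ is constant. Suppose that each variable of weight $j<n$ has degree at most $j-1$. Then a product of total weight $n-1$ has degree at most $n-2$, and a variable of weight $n$ has degree at most $n-1$. The claim follows by induction.

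Consequently $g^{(n)}/q^{n-1}$ is bounded on $q\ge1$, together with all its derivatives generated by $q\partial_v$ and the rotations.

\subsection{The approximate metric}

Call a function of $(\sigma,v,\omega)$ \emph{regular} if it is smooth up to $\sigma=0$, and it is bounded together with all its derivatives generated by $\partial_\sigma$, $q\partial_v$ and the rotations. Regular functions form an algebra which contains $1/r=\sigma/q$. In these variables
\[
q\,\partial_t|_r=q\partial_v+\sigma\partial_\sigma,\qquad
q\,\partial_r|_t=q\partial_v+(\sigma-\sigma^2)\partial_\sigma,\qquad
\frac qr\,\partial_A=\sigma\partial_A .
\]
Hence each Cartesian operator $q\partial_\mu$ preserves the regular functions, and also the functions of the form $r^{-1}\times$ regular.

Let $\kappa$ be a smooth function equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. We sum the series (\ref{series}) by Borel's method:
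\[
g_1=\eta+\frac1r\sum_{n\ge1}\kappa(\sigma/\epsilon_n)\,\sigma^{n-1}\frac{g^{(n)}}{q^{n-1}} .
\]
For $n\ge2$ we take $\epsilon_n$ so small that the $n$th term of the sum, and its derivatives of the above kind up to order $n-2$, are less than $2^{-n}$. Then $r(g_1-\eta)$ is regular, and $g_1$ has the Taylor series (\ref{series}) at $\sigma=0$. We define
\begin{equation}
g_0=g_1+\tilde\zeta\,(g_*-g_1)\qquad(t\le-T_0),
\label{g0}
\end{equation}
where $\tilde\zeta(v,\theta)$ is smooth, equals $1$ on $B_1$, and is supported in $B_2$. By Eq.~(\ref{incl}) the added term has compact support in $(v,\omega)$. It is smooth in $1/r$ and vanishes to infinite order at $1/r=0$.

For large $T_0$, $g_0$ is an axisymmetric Lorentzian metric with the following four properties.
\begin{description}
\item[(a)] \emph{$g_0=\eta$ at $q\le1$, and $r(g_0-\eta)$ is regular. In particular $|g_0-\eta|_k\le C_k/r$.}

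\item[(b)] \emph{In the coordinates $(v,r,\omega^A)$, $g_0$ has no $rr$ or $rA$ components. In particular $dv$ is null for $g_0$.} These components vanish for $\eta$, for $g_*$, and for every $g^{(n)}$.

\item[(c)] \emph{The Ricci tensor $E$ of $g_0$ satisfies}
\begin{equation}
|E|_k\le C_{k,N}\,\sigma^Nr^{-3}\qquad\text{for all }k,N .
\label{E}
\end{equation}
By (a), $rq^2E$ is regular. Its Taylor series at $\sigma=0$ vanishes, because (\ref{series}) is a formal solution. Taylor's theorem gives $|E|_k\le C\sigma^{N+2}/(rq^2)$, which is Eq.~(\ref{E}).

\item[(d)] \emph{The set $P_0=P\cap\mathcal{U}\cap\{t<-T_0\}$ is a past set for $g_0$, and $g_0=g_*$ on it.} By Eqs.~(\ref{incl}) and (\ref{g0}), the two metrics agree at $t<-T_0$ on the open set
\[
\{a<-a_2\}\cup\{a<a_3+\tfrac12,\ |\chi|<X+\tfrac12\}.
\]
Consider a past-directed $g_0$-causal curve starting in $P_0$. As long as it stays in this open set it is $g_*$-causal, and so it stays in $P$. By Eq.~(\ref{band}) and the monotonicity of $a$, it can never reach the boundary of the open set.
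\end{description}

\section{The far past}
\label{sec5}

\subsection{The exact metric}

In Appendix A we deduce the following from (a)--(c).

\medskip
\noindent\textbf{Proposition.} \emph{For sufficiently large $T_0$ there is a smooth axisymmetric vacuum metric $g=g_0+h$ on $t\le-T_0$ with}
\begin{equation}
|h|_k\le C_{k,N}\,\sigma^N/r\qquad\text{for all }k,N .
\label{h}
\end{equation}
\emph{The tensor $h$ vanishes on every past set of $g_0$ on which $E=0$.}
\medskip

This defines the metric on $M_-$. It equals $\eta$ at $q\le1$, and by (d) it equals $g_*$ on $P_0$. Equation (\ref{decay}) follows from (a) and Eq.~(\ref{h}). At bounded $v$, $h$ and all its derivatives decay faster than any power of $r$. Hence $r^{-2}g$ extends smoothly to $\{1/r=0\}=\mathbb{R}\times S^2$, with the shear (\ref{cut}).

We shall need a sharper expression for the first derivatives. By Taylor's theorem, $g_0-\eta-g^{(1)}/r$ is $\sigma/r$ times a regular function. Together with Eq.~(\ref{h}) this gives, uniformly on $q\ge1$,
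\begin{equation}
\partial_\mu g=\frac1r\,(\partial_\mu v)\,\partial_vg^{(1)}+O(r^{-2}).
\label{dg}
\end{equation}
The tensor $\partial_vg^{(1)}$ is supported in the slab $-a_2\le v\le v_1$. It has no $rr$ or $rA$ components, and its angular part is trace-free.

\subsection{Past completeness}

Since $g$ is uniformly close to $\eta$, every past-inextendible causal curve in $M_-$ reaches $t=-\infty$. Consider a causal geodesic with affine tangent $p^\mu$, and let a dot denote $d/dt$ along it. The velocity $\dot x^\mu$ is bounded, and $|p_t|$ is comparable to $|p^t|$. The geodesic equation gives
\begin{equation}
\Big|\frac d{dt}\ln|p_t|\Big|\le C\,|(\partial_tg)(\dot x,\dot x)| .
\label{geo}
\end{equation}
It is enough to show that the right-hand side is integrable as $t\to-\infty$, because then $p^t$ is bounded and the affine length is infinite. The remainder in Eq.~(\ref{dg}) is $O(t^{-2})$, so only the slab needs attention. In the slab $|h|\le Ct^{-2}$.

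Let $\dot x_\perp$ be the angular part of the velocity. Using $\dot v-\dot r=1$ and (b), the inequality $g(\dot x,\dot x)\le0$ implies
\[
-\dot v(2-\dot v)+|\dot x_\perp|^2\le\frac Cr\big(|\dot v|+|\dot x_\perp|^2\big)+Ct^{-2}.
\]
For large $T_0$ it follows that, in the slab,
\[
\dot v\ge-Ct^{-2},\qquad|\dot x_\perp|^2\le C(|\dot v|+t^{-2}).
\]
The function $\bar v=\max(-a_2,\min(v,v_1))$ is bounded, and the first inequality shows that the negative part of its derivative is integrable. Hence $\bar v$ has finite total variation. The second inequality gives
\[
|(\partial_vg^{(1)})(\dot x,\dot x)|\le C\big(|d\bar v/dt|+t^{-2}\big),
\]
which is integrable. Thus all causal geodesics of $M_-$ are past complete.

\subsection{Absence of trapped surfaces}

Let $e_1,e_2$ be a Euclidean orthonormal frame tangent to a sphere of constant $t$ and $r$. The mean curvature vector of this sphere differs from its Minkowski value by $O(r^{-2})$ and by the Christoffel term
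\[
\sum_{I=1,2}\Big[(\partial_{e_I}g)(e_I,\partial_\mu)-\tfrac12(\partial_\mu g)(e_I,e_I)\Big].
\]
By Eq.~(\ref{dg}) this term is also $O(r^{-2})$, because $e_I(v)=0$ and the angular part of $g^{(1)}$ is trace-free. Normalize the future null normals as the sum and the difference of the unit normal of $S_T$ and the outward unit normal of the sphere. Their expansions are then
\[
\Theta_\pm=\pm2/r+O(r^{-2}),
\]
with no error term at $q\le1$. For large $T_0$, all these spheres have $\Theta_+>0>\Theta_-$.

Now take any closed surface in $S_T$, and a point on it where $r$ is largest. There it touches a coordinate sphere from the inside, so its outward mean curvature in $S_T$ is at least that of the sphere. The trace of the extrinsic curvature of $S_T$ over the common tangent plane is the same for both surfaces. Hence $\Theta_+>0>\Theta_-$ at that point of the given surface. This proves property 3.

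\section{Assembling the spacetime}
\label{sec6}

\subsection{The Cauchy development}

We glue $(P,g_*)$ to $(M_-,g)$ along their common open subset $P_0$, and call the result $M_1$. This space is Hausdorff. Indeed, suppose that a sequence in $P_0$ converges both in $P$ and in $M_-$. For large $T_0$, Eq.~(\ref{band}) places its limit in $P$ inside $\mathcal{U}$, where $t$ is continuous. That limit has $t<-T_0$, so it belongs to $P_0$.

Both $P$ and $M_-$ are past sets of $M_1$. By Secs.~\ref{sec3e} and \ref{sec3f}, every past-inextendible causal curve in $P$ enters $P_0$. In $M_-$, $t$ is a time function which takes every value in $(-\infty,-T_0)$ along each inextendible causal curve. Therefore each $S_T$ is a Cauchy surface of the vacuum spacetime $M_1$.

The set $P\cap S_T$ is bounded, since $b$, and hence $\chi$, is bounded on it. Let $S'$ be its closure. Every past-inextendible causal curve from $D$ stays in $P$ and crosses $S_T$. Thus $D\subset D^+(S')$, with $S'$ compact.

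By the theorem of Choquet-Bruhat and Geroch \cite{cbg}, the data on $S_T$ have a unique maximal Cauchy development $M_2$, into which every other development embeds isometrically. In particular $M_1\subset M_2$, and $M_2$ is the same for all $T$. Every inextendible causal geodesic of $M_2$ crosses $S_T$, so it is past complete by Sec.~\ref{sec5}. This finishes the proof of property 4. It also shows that the past of $S_T$ in $M_2$ is exactly $\{t\le-T\}$.

\subsection{Crossing the Cauchy horizon}

Finally we define $M$ by gluing the collar $\mathcal{C}$ to $M_2$ along $\mathcal{C}\cap\{R>2\mu\}\subset D$. To show that $M$ is Hausdorff, we must show that a sequence in this overlap with $R\to2\mu$ cannot converge in $M_2$.

The rotations of the initial data extend to a circle action on $M_2$ by isometries. Its generator is a smooth Killing field $\xi$, equal to $\partial_\phi$ on $M_1$. In $D$, with $l=2\pi$,
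\[
\xi^\alpha\xi_\alpha=1-2\mu/R,\qquad\nabla_\alpha\xi_\beta\,\nabla^\alpha\xi^\beta=-2\mu^2/R^4 .
\]
At a limit point in $M_2$ the first scalar would vanish and the second would be negative. If $\xi\ne0$ there, its orbit is a closed null curve, which is impossible in the globally hyperbolic spacetime $M_2$. If $\xi=0$ there, $\nabla\xi$ generates a periodic group of Lorentz transformations of the tangent space. Such a group consists of spatial rotations, for which the second scalar is non-negative. Both cases are excluded.

Thus $(M,g)$ is a smooth vacuum spacetime. Future-directed causal curves cross the null hypersurface $H$ only towards $R<2\mu$, and cannot return to $M_2$. Hence $S_T$ remains a partial Cauchy surface. The set $H$ lies in the closure of $D\subset D^+(S')$. Its chronological future lies in $\mathcal{C}\cap\{R<2\mu\}$, where every point is on a CTC that avoids $S_T$, so this future is disjoint from $D^+(S_T)$. Therefore
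\[
H\subset H^+(S')\cap H^+(S_T).
\]
This establishes properties 1 and 5, and completes the proof of the theorem.

\section{Discussion}
\label{sec7}

We have shown that a pulse of gravitational waves, sent into flat space from past null infinity, can create a compactly constructed time machine. No matter is needed, and the past of the initial hypersurface contains no white hole or singularity. The field is weak at early times because the pulse is then spread over a large sphere. Its energy is not assumed small, so there is no conflict with the stability of Minkowski space. Hawking's theorem \cite{hawking} implies that the Cauchy horizon is not compactly generated.

The model meets the ten criteria listed in Sec.~I\,A of Ref.~\cite{ori07}. Those concerning regularity, topology, asymptotic flatness and compact construction are contained in the theorem, and those concerning matter hold trivially. The CNGs are causally protected in Ori's sense, since $\mathcal{C}$ is a regular neighborhood of each of them. The CTCs do not depend on our use of the analytic extension (\ref{edd}). The component $g_{\tilde v\tilde v}$ has a simple zero on $H$, so in any smooth continuation of the metric through $H$ the circles just beyond $H$ are timelike. In addition, the lower bound on $l$ which the dust envelope required is no longer needed.

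One feature of Ori's model is not retained. Our exterior is not exactly Schwarzschild, and we have not analyzed its future null infinity. Two further questions remain open.
\begin{enumerate}
\item We have not determined whether the CTCs are hidden inside a black hole. The tori of constant $\psi$ and $\vartheta$ in the core have area proportional to $\sinh\psi\,\sinh\vartheta$, so they are trapped when $\vartheta>\psi$. Trapped surfaces thus form in $D$, although $S_T$ contains none. This suggests that a black hole forms, but does not prove it.

\item We make no claim of stability, classical or semiclassical. The profiles $F$ and $G$ are finely tuned, and we expect a generic perturbation to replace $H$ by a singularity.
\end{enumerate}
The result does restrict the form that chronology protection can take. The vacuum equations, trivial topology, asymptotic flatness and a weak-field, nonsingular past are together insufficient to exclude a compactly constructed time machine. Some further assumption, such as genericity or quantum effects, is required.

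\appendix

\section*{Appendix A}

We prove here the proposition of Sec.~\ref{sec5}. Estimates are written in the region $t\le-T_0$, $q\ge1$. None of their constants grows when $T_0$ is increased.

\subsection*{Stage A: The reduced equations}

For $g=g_0+h$ let $Z^\lambda=g^{\mu\nu}[\Gamma^\lambda_{\mu\nu}(g)-\Gamma^\lambda_{\mu\nu}(g_0)]$. The reduced vacuum equations $R_{\mu\nu}(g)=\nabla_{(\mu}Z_{\nu)}$ have the form
\begin{equation}
g^{\mu\nu}\partial_\mu\partial_\nu h=2E+\mathcal{N}.
\tag{A1}
\end{equation}
Here $\mathcal{N}$ is a sum of terms of the types $h\,\partial^2g_0$, $h\,\partial g_0\,\partial g_0$, $\partial h\,\partial g_0$ and $\partial h\,\partial h$, whose coefficients are smooth functions of $g_0$ and $h$.

We first replace $E$ by $E_n=\kappa(r/n)E$. This source has compact support in $\{t\le-T_0\}$ and obeys Eq.~(\ref{E}) uniformly in $n$. We solve Eq.~(A1) forward in time, with $h=0$ before the source is switched on. By the standard theory of quasilinear wave equations \cite{sogge,ringstrom}, there is a unique smooth solution with spatially compact support. It continues as long as $h$ stays small and its first two derivatives stay bounded. By uniqueness it is axisymmetric.

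Moving $(g^{\mu\nu}-g_0^{\mu\nu})\partial_\mu\partial_\nu h$ to the right-hand side, we may view a given solution as solving a linear wave equation with principal part $g_0^{\mu\nu}\partial_\mu\partial_\nu$, smooth coefficients, and source $2E_n$. It therefore vanishes on every past set of $g_0$ on which $E=0$. In particular it vanishes at $q\le1$.

Suppose that, for a small constant $\epsilon$ and some $A$ and $k$,
\begin{equation}
|h|\le\epsilon\sigma,\qquad|h|_{\lfloor k/2\rfloor+1}\le A\sigma .
\tag{A2}
\end{equation}
We claim that for $|\alpha|\le k$
\begin{equation}
q^{|\alpha|}\,|g^{\mu\nu}\partial_\mu\partial_\nu\partial^\alpha h|\le2|E_n|_k+\frac{C_{k,A}}{rq}\,|h|_{k+1}.
\tag{A3}
\end{equation}
To see this, apply $\partial^\alpha$ to Eq.~(A1). Apart from the source, each resulting term is a bounded coefficient times a product of at least two factors, carrying $|\alpha|+2$ derivatives in total. Each factor is a derivative of $g_0$, or is $h$ with at most $k+1$ derivatives, and at least one is of the second kind. Single out the $h$-factor with the most derivatives. Any other $h$-factor has at most $\lfloor k/2\rfloor+1$ derivatives. By (a) and Eq.~(A2), each remaining factor with $j$ derivatives is $O(\sigma q^{-j})$. Since $\sigma/q^2=1/(rq)$, Eq.~(A3) follows.

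\subsection*{Stage B: The energy estimate}

For a component $u$ of $\partial^\alpha h$, let
\[
Q^{\mu\nu}=\partial^\mu u\,\partial^\nu u-\tfrac12g^{\mu\nu}\partial^\lambda u\,\partial_\lambda u ,
\]
with indices raised by $g$. For $g$ close to $\eta$ we have $Q^{00}\ge|\partial u|^2/3$. If $g$ is replaced by $g_0$, then $Q^{0\mu}\partial_\mu v\ge0$, because $dt$ is timelike and $dv$ is null and in the same half of the cone. We can thus fix $\epsilon$ once and for all so that $|h|\le\epsilon\sigma$ implies $Q^{0\mu}\partial_\mu v\ge-\sigma|\partial u|^2/12$. Since
\[
d\ln\sigma=\Big(\frac1q-\frac1r\Big)dv+\frac{dt}r
\]
and $q\le r$, we obtain
\begin{equation}
Q^{0\mu}\partial_\mu\ln\sigma\ge\frac{|\partial u|^2}{4r}.
\tag{A4}
\end{equation}

For $N\ge k$ and $\lambda>0$ define the weights
\[
W=\sigma^{-2N}\frac{\lambda r^2}{\lambda^2+r^2},\qquad W_\alpha=q^{2|\alpha|}W .
\]
The weight $W_\alpha$ is $\sigma^{-2(N-|\alpha|)}$ times a function of $r$ whose logarithmic derivative is at most $C_k/r$ in absolute value, uniformly in $\lambda$. Also $|\partial g|\le C_A/r$. Equation (A4) therefore gives
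\[
\partial_\mu(W_\alpha Q^{0\mu})\le W_\alpha\Big[-\Big(\frac N2-C_{k,A}\Big)\frac{|\partial u|^2}r+C\,|\partial u|\,|g^{\mu\nu}\partial_\mu\partial_\nu u|\Big].
\]
Direct differentiation gives
\[
\partial_t\Big(\frac{W_\alpha u^2}{qr}\Big)\le\frac{W_\alpha}r\Big[-2(N-|\alpha|)\frac{u^2}{q^2}+|\partial u|^2\Big].
\]

Let $\mathcal{E}(t)$ be the sum of $\int W_\alpha[Q^{00}+u^2/(qr)]\,d^3x$ over all components and all $|\alpha|\le k$. Adding the last two inequalities and using Eq.~(A3), we find
\begin{equation}
\frac{d\mathcal{E}}{dt}\le\int W\Big[-(c_kN-C_{k,A})\frac{|h|_{k+1}^2}{rq^2}+r\,|E_n|_k^2\Big]d^3x .
\tag{A5}
\end{equation}
The constants $c_k>0$ and $C_{k,A}$ do not depend on $N$, $\lambda$ or $n$. For all sufficiently large $N$ the first term can be dropped. At fixed $r$, the region $q\ge1$, $t\le-T_0$ has duration at most $r$. By Eq.~(\ref{E}),
\begin{equation}
\mathcal{E}(t)\le C\int_0^\infty\frac{\lambda r^2}{\lambda^2+r^2}\,r\cdot r^{-6}\cdot r^3\,dr=\frac{\pi C}2 ,
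\tag{A6}
\end{equation}
uniformly in $t$, $\lambda$ and $n$.

The energy controls $\int W(qr)^{-1}|h|_{k+1}^2\,d^3x$. On the spatial ball of radius $q/2$ about any point with $q\ge1$, the quantities $q$, $r$ and $W$ vary by bounded factors. The Sobolev inequality on this ball gives, at its center,
\[
|h|_{k-1}^2\le Cq^{-3}\int_{\rm ball}|h|_{k+1}^2\,d^3x\le\frac{Cr}{q^2W}\,\mathcal{E}.
\]
We now choose $\lambda$ equal to the value of $r$ at the center, so that $W=\sigma^{-2N}r/2$ there. We conclude that Eq.~(A2) implies, for all large $N$,
\begin{equation}
|h|_{k-1}\le C_{k,A,N}\,\sigma^{N-1}/r .
\tag{A7}
\end{equation}

\subsection*{Stage C: Existence and the gauge condition}

Take $k=4$ and $A=\epsilon$, and fix a sufficiently large $N$. As long as $|h|_3\le\epsilon\sigma$, Eq.~(A7) gives $|h|_3\le2C\sigma/T_0$. For large $T_0$ this is less than $\epsilon\sigma/2$. By continuity, the solution exists and satisfies this bound up to $t=-T_0$, for every $n$.

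For $k\ge5$ we have $\lfloor k/2\rfloor+1\le k-2$. The conclusion (A7) at order $k-1$ therefore supplies the hypothesis (A2) at order $k$. Thus Eq.~(\ref{h}) holds for all $k$ and $N$, uniformly in $n$, with no further change of $T_0$. By the Arzel\`a--Ascoli theorem, a subsequence of the solutions converges smoothly on compact sets as $n\to\infty$. The limit solves Eq.~(A1) and satisfies Eq.~(\ref{h}). It inherits the axial symmetry and the vanishing property of Stage A.

It remains to show that $Z=0$. The reduced equations and the Bianchi identity give
\[
\nabla^\mu\nabla_\mu Z_\nu+R_\nu{}^\mu Z_\mu=0 .
\]
Since $|\partial g|\le C/r$ and $|\partial^2g|\le C/(rq)$, the components of $Z$ satisfy
\[
|g^{\mu\nu}\partial_\mu\partial_\nu Z|\le C|Z|_1/(rq).
\]
This is Eq.~(A3) with $k=0$ and no source. Apply Stage B to $Z$, with $\lambda=1$ and $N$ large. By Eq.~(\ref{h}), the weighted energy density and flux are $O(r^{-6})$, and they are supported at $r\ge|t|/2$. So there is no boundary term at spatial infinity, and the energy tends to zero as $t\to-\infty$. By Eq.~(A5) it is non-increasing. It therefore vanishes identically, $Z=0$, and $g$ is a vacuum metric.

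\begin{thebibliography}{99}

\bibitem{godel} K. G\"odel, Rev. Mod. Phys. \textbf{21}, 447 (1949).

\bibitem{tipler} F. J. Tipler, Phys. Rev. D \textbf{9}, 2203 (1974).

\bibitem{gott} J. R. Gott, Phys. Rev. Lett. \textbf{66}, 1126 (1991).

\bibitem{mty} M. S. Morris, K. S. Thorne, and U. Yurtsever, Phys. Rev. Lett. \textbf{61}, 1446 (1988).

\bibitem{hawking} S. W. Hawking, Phys. Rev. D \textbf{46}, 603 (1992).

\bibitem{ori05} A. Ori, Phys. Rev. Lett. \textbf{95}, 021101 (2005).

\bibitem{ori07} A. Ori, Phys. Rev. D \textbf{76}, 044002 (2007), gr-qc/0701024.

\bibitem{dietz} J. Dietz, A. Dirmeier, and M. Scherfner, ``Geometric analysis of Ori-type spacetimes'', arXiv:1201.1929.

\bibitem{krasnikov} S. Krasnikov, ``Time machines with the compactly determined Cauchy horizon'', arXiv:1405.2277.

\bibitem{minguzzi} E. Minguzzi, ``The boundary of the chronology violating set'', arXiv:1603.08190.

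\bibitem{xavier} S. Xavier, ``Closed timelike curves from a vacuum traveling wave'', arXiv:2607.00788.

\bibitem{christodoulou} D. Christodoulou, \emph{The Formation of Black Holes in General Relativity} (European Mathematical Society, Z\"urich, 2009).

\bibitem{liyu} J. Li and P. Yu, Ann. of Math. \textbf{181}, 699 (2015).

\bibitem{limei} J. Li and H. Mei, ``A construction of collapsing spacetimes in vacuum'', arXiv:2005.01249.

\bibitem{bicak} J. Bi\v{c}\'ak and B. G. Schmidt, Phys. Rev. D \textbf{40}, 1827 (1989).

\bibitem{gowdy} R. H. Gowdy and B. D. Edmonds, ``Cylindrical gravitational waves in expanding universes: Models for waves from compact sources'', gr-qc/0701161.

\bibitem{hauser} I. Hauser and F. J. Ernst, J. Math. Phys. \textbf{30}, 872 (1989).

\bibitem{yurtsever} U. Yurtsever, Phys. Rev. D \textbf{38}, 1706 (1988); \textbf{38}, 1731 (1988).

\bibitem{bondi} H. Bondi, M. G. J. van der Burg, and A. W. K. Metzner, Proc. R. Soc. London A \textbf{269}, 21 (1962).

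\bibitem{sachs} R. K. Sachs, Proc. R. Soc. London A \textbf{270}, 103 (1962).

\bibitem{dhr} M. Dafermos, G. Holzegel, and I. Rodnianski, ``A scattering theory construction of dynamical vacuum black holes'', arXiv:1306.5364.

\bibitem{hv} P. Hintz and A. Vasy, ``Stability of Minkowski space and polyhomogeneity of the metric'', arXiv:1711.00195.

\bibitem{kk} I. Kadar and L. Kehrberger, ``Scattering, polyhomogeneity and asymptotics for quasilinear wave equations from past to future null infinity'', arXiv:2501.09814.

\bibitem{tw} L. A. Tamburino and J. H. Winicour, Phys. Rev. \textbf{150}, 1039 (1966).

\bibitem{mw} T. M\"adler and J. Winicour, ``Bondi-Sachs formalism'', arXiv:1609.01731. This reference and the next use retarded time; we use the time-reversed statements.

\bibitem{gn} A. M. Grant and D. A. Nichols, ``Persistent gravitational wave observables: Curve deviation in asymptotically flat spacetimes'', arXiv:2109.03832.

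\bibitem{cbg} Y. Choquet-Bruhat and R. Geroch, Commun. Math. Phys. \textbf{14}, 329 (1969).

\bibitem{sogge} C. D. Sogge, \emph{Lectures on Non-Linear Wave Equations}, 2nd ed. (International Press, Boston, 2008).

\bibitem{ringstrom} H. Ringstr\"om, \emph{The Cauchy Problem in General Relativity} (European Mathematical Society, Z\"urich, 2009).

\end{thebibliography}

\end{document}
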